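# On the first vortex in ground states of the rotating defocusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the action and energy ground states of the cubic defocusing nonlinear Schrödinger equation in a rotating, radial, two-dimensional harmonic trap. Computations indicate three phases as the rotation speed increases: the vortex-free state, the centered vortex $f(r)e^{i\theta}$, and states with non-radial density. We prove this for all sufficiently strong and all sufficiently weak couplings, for every admissible rotation speed and for both kinds of ground states. The first critical speed is exactly the speed at which the two symmetric states have equal action (or energy), and at that speed there is no third ground state. The Thomas–Fermi case rests on a rigidity theorem for the centered vortex. The weak coupling case requires a second-order analysis, because the limit problem has a continuum of minimizers. A compact range of intermediate couplings remains open.

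**Keywords:** rotating nonlinear Schrödinger equation; ground state; central vortex; critical speed; symmetry breaking.

**AMS Subject Classification:** 35Q55, 35Q56, 35B06, 35J20.

## 1. Introduction

A planar Bose–Einstein condensate in a rotating harmonic trap is described by
$$
i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12|x|^2\psi+|\psi|^2\psi-\Omega L_z\psi,\qquad x\in\mathbb R^2,
$$
where $0\le\Omega<1$ and $L_z=-i\partial_\theta$ in polar coordinates $(r,\theta)$. On $X=\{\phi\in H^1:|x|\phi\in L^2\}$ we define the mass $M(\phi)=\int|\phi|^2$, the angular momentum $L(\phi)=\int\bar\phi L_z\phi$, and the energy and action
$$
E_\Omega(\phi)=\tfrac12\int\big(|\nabla\phi|^2+|x|^2|\phi|^2+|\phi|^4\big)-\Omega L(\phi),\qquad S_{\Omega,\omega}=E_\Omega+\omega M .
$$
There are two notions of ground state.

- **(A)** Given $\omega<-1$, an *action ground state* minimizes $S_{\Omega,\omega}$ on $X$.
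- **(E)** Given $m>0$, an *energy ground state* minimizes $E_\Omega$ on $\{M=m\}$.

In either problem, $\phi^{(n)}$ denotes the minimizer among functions of the form $f(r)e^{in\theta}$. Thus $\phi^{(0)}$ is the vortex-free state and $\phi^{(1)}$ is the central vortex.

Liu, Wang and Zhao [15] compared (A) and (E). They found numerically that the action ground state equals $\phi^{(0)}$ up to a critical speed, then becomes $\phi^{(1)}$, and later loses its symmetry. In their computations, (A) and (E) first cease to be equivalent at the first of these transitions. For (E), Bao and Cai [3, Section 5] expect the first vortex to be the central one and compute the critical speed on that basis. The conjectured picture is as follows.

> **Property (P).** There are $0<\Omega_1<\Omega_2<1$ such that, up to constant phases:
>
> (i) for $0\le\Omega<\Omega_1$, the only ground state is $\phi^{(0)}$;
>
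> (ii) for $\Omega=\Omega_1$, the ground states are exactly $\phi^{(0)}$ and $\phi^{(1)}$;
>
> (iii) for $\Omega_1<\Omega<\Omega_2$, the only ground state is $\phi^{(1)}$;
>
> (iv) for $\Omega_2<\Omega<1$, no ground state has a radial density.

When (P) holds, two ordinary differential equations determine the critical speed. For (E) one obtains the formula customary in physics, $\Omega_1=\big(E_0(\phi^{(1)})-E_0(\phi^{(0)})\big)/m$.

The known results on the transition are asymptotic. Let $\mu$ denote the chemical potential.

For large $\mu$, Ignat and Millot [8, 9] justified predictions of Aftalion and Du [1]. They counted and located the bulk vortices when $\mu\Omega$ avoids windows of width $\delta\log\log\mu$ around the transitions. Aftalion, Jerrard and Royo-Letelier [2] proved that the ground state is $\phi^{(0)}$ when $\mu\Omega\le\log\mu-C\log\log\mu$. Seiringer [20] proved symmetry breaking for fixed $\Omega$ and large coupling.

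For weak coupling, the limit problem in the lowest Landau level was analysed by Gérard, Germain and Thomann [7] and by Schwinte [19]. At the transition it has a continuum of minimizers with an off-center vortex, so it cannot decide (P). Kavoulakis [12] studied the next order formally near the two ends of this continuum.

For the Ginzburg–Landau energy on a disc with degree-one Dirichlet data, the radial vortex is known to be the minimizer [17, 5, 10]. Our situation differs in two ways. The degree is not prescribed, and the trap pushes the vortex outward, so that only the rotation holds it at the center. To our knowledge, $\phi^{(1)}$ was not previously known to be a ground state at strong coupling, and (ii) was not known at any coupling.

Our results are the following.

- **Strong coupling.** Property (P) holds for (A) when $-\omega$ is large and for (E) when $m$ is large. Moreover $\mu\Omega_1=\log\mu+O(1)$ and $\mu\Omega_2=\log\mu+\log\log\mu+O(1)$ (Theorem 3.1).
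- **Weak coupling.** Property (P) holds for (A) when $\omega$ is close to $-1$ and for (E) when $m$ is small (Theorem 4.1).
- **Consequence.** In both regimes $\Omega_1$ increases strictly with $\omega$, and the masses of $\phi^{(0)}$ and $\phi^{(1)}$ bound an interval on which (A) and (E) are not equivalent (Corollary 5.1).

Section 2 reduces (P) to three conditions and lists the results we quote. Sections 3 and 4 treat strong and weak coupling. Section 5 compares (A) and (E), and Section 6 concludes.

## 2. Preliminary

### 2.1. Setup

We write $(z,w)=\operatorname{Re}(z\bar w)$, and $\oint$ for integrals over circles with respect to arc length. Ground states exist, are smooth, and solve
$$
-\tfrac12\Delta\phi+\tfrac12|x|^2\phi+|\phi|^2\phi-\Omega L_z\phi=\mu\phi .
$$
Here $\mu=-\omega$ in (A), and $\mu$ is a Lagrange multiplier in (E). Each action ground state is an energy ground state for its own mass. At $\Omega=0$ the only ground state is $\phi^{(0)}$. See [3, 15].

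By strict convexity in $f^2$, the profile of $\phi^{(n)}$, $n\ge0$, is the unique positive finite-energy solution of
$$
-\tfrac12\Delta f+\Big(\frac{n^2}{2r^2}+\frac{r^2}2+f^2\Big)f=\nu f,\qquad \nu=\mu+n\Omega>n+1. \tag{2.1}
$$
In (A), $\phi^{(n)}=0$ if $\nu\le n+1$. Since $f^2\le\nu$ and $\int r^2f^2\le2\nu M$, the mass of $f$ is at most $C\nu^2$.

### 2.2. A criterion for (P)

Fix one of the two problems. Let $\mathcal J_\Omega$ be its functional, $j(\Omega)$ the minimum, and $j_n(\Omega)=\mathcal J_\Omega(\phi^{(n)})$. These functions are concave in $\Omega$. Moreover $j_0$ is constant, and $j_1'=-L(\phi^{(1)})$ by uniqueness of $\phi^{(1)}$.

**Lemma 2.1.** *Let $0<\Omega_1<\Omega_3<1$ and $j_1(\Omega_1)=j_0$. Property (P) follows from these conditions.*

- *(H1) Every ground state at $\Omega_1$ is $\phi^{(0)}$ or $\phi^{(1)}$, and $\phi^{(1)}$ is a ground state for some $\Omega>\Omega_1$.*
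- *(H2) For $\Omega\ge\Omega_3$, $\phi^{(1)}$ is not a ground state. For $\Omega_1<\Omega\le\Omega_3$, every ground state $\phi$ other than $\phi^{(0)},\phi^{(1)}$ has $L(\phi)>L(\phi^{(1)})$.*
- *(H3) No $\phi^{(n)}$ with $n\ge2$ is a ground state for any $\Omega$.*

*In (E), given (H1), condition (H2) holds as soon as $\phi^{(1)}$ is not a ground state at $\Omega_3$.*

*Proof.* Item (ii) is immediate. For $\Omega<\Omega_1$, the functional $\mathcal J_\Omega$ is a convex combination of $\mathcal J_0$ and $\mathcal J_{\Omega_1}$. Both are minimized by $\phi^{(0)}$, the first uniquely. This gives (i).

For $\Omega>\Omega_1$ we have $j_1<j_0$, so $\phi^{(0)}$ is not a ground state. The right derivative of $j-j_1$ is at most $L(\phi^{(1)})-L(\phi)$ for each ground state $\phi$. Hence $j-j_1$ is nonincreasing on $[\Omega_1,\Omega_3]$. It vanishes exactly on an interval $[\Omega_1,\Omega_2]$ with $\Omega_1<\Omega_2<\Omega_3$. A ground state other than $\phi^{(1)}$ at an interior point would make the right derivative negative. This gives (iii).

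Suppose that a ground state $\phi$ has radial density. Each nonzero angular Fourier mode of $\phi$ is then an eigenfunction, with eigenvalue $\mu$, of one operator with compact resolvent. So there are finitely many modes. The highest and lowest must coincide, since otherwise their product gives a non-radial term in $|\phi|^2$. Complex conjugation excludes negative indices. Thus $\phi=\phi^{(n)}$ with $n\ge0$, and (iv) follows from (H3).

In (E), a ground state $\phi$ at $\Omega>\Omega_1$ satisfies
$$
0\le\mathcal J_{\Omega_1}(\phi)-j_1(\Omega_1)\le(\Omega-\Omega_1)\big(L(\phi)-m\big).
$$
By (H1), $L(\phi)>m$ unless $\phi=\phi^{(1)}$. Hence $j-j_1$ is nonincreasing on all of $[\Omega_1,1)$, which proves the last assertion. ∎

### 2.3. Known results on Ginzburg–Landau vortices

Let $\ell=|\log\varepsilon|$, and let $\Psi=|\Psi|(r)e^{i\theta}$ be the radial degree-one solution of
$$
-\Delta\psi=(1-|\psi|^2)\psi\quad\text{in }\mathbb R^2. \tag{2.2}
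$$
At infinity, $1-|\Psi|^2=O(r^{-2})$ and $|\Psi|'=O(r^{-3})$.

**(K1) Vortex balls** ([11, 18]; see [8] and [22, Proposition 5.2] for this form). Let $w$ be smooth on a bounded domain $D$, with $\int_D|\nabla w|^2+\varepsilon^{-2}(1-|w|^2)^2\le\ell^{30}$. For small $\varepsilon$ there are finitely many disjoint closed balls of total radius at most $\ell^{-30}$ that cover $\{|w|<1/2\}\cap D_\varepsilon$, where $D_\varepsilon=\{x\in D:\operatorname{dist}(x,\partial D)>\varepsilon\}$. Each ball $B_i\subset D_\varepsilon$, with $d_i=\deg(w,\partial B_i)$, satisfies
$$
\tfrac12\int_{B_i}|\nabla w|^2\ge\pi|d_i|(\ell-C\log\ell).
$$

**(K2) Entire solutions.** Let $\psi$ solve (2.2) with $\int(1-|\psi|^2)^2<\infty$. Then $|\psi|\to1$ at infinity and the integral equals $2\pi d^2$, where $d$ is the degree at infinity [4]. If $d=1$, then $\psi=\Psi$ up to translation and phase [16]. If $\psi$ minimizes the Ginzburg–Landau energy under compactly supported perturbations, then $|d|\le1$ [21].

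**(K3) Nondegeneracy** [6]. If $\int|\nabla\varphi|^2+(1-|\Psi|^2)|\varphi|^2+(\Psi,\varphi)^2<\infty$, then
$$
Q(\varphi):=\int\tfrac12|\nabla\varphi|^2-\tfrac12(1-|\Psi|^2)|\varphi|^2+(\Psi,\varphi)^2\ge0,
$$
with equality only on the real span of $\partial_1\Psi$ and $\partial_2\Psi$.

## 3. Strong coupling case

**Theorem 3.1.** *Set $\mu=-\omega$ in (A) and $\mu=\sqrt{m/\pi}$ in (E). For all sufficiently large $\mu$, property (P) holds, and*
$$
\mu\Omega_1=\log\mu+O(1),\qquad \mu\Omega_2=\log\mu+\log\log\mu+O(1).
$$

We first count the vortices of a ground state, including inside the transition windows (Proposition 3.6). We then show that a competitor with at most one vortex cannot match the symmetric state unless it equals it (Proposition 3.7).

### 3.1. Scaling and profiles

In (E), let $\mu$ from now on be the multiplier of $\phi^{(0)}$. By (3.2) below, $m=\pi\mu^2(1+O(\ell^{-8}))$, so this does not affect the statement. Put
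$$
\phi(x)=\sqrt\mu\,u\big(x/\sqrt{2\mu}\big),\qquad\varepsilon=\frac1{2\mu},\qquad\Lambda=2\mu\Omega,\qquad a=1-r^2.
$$
Then $S_{\Omega,-\mu}(\phi)=\mu\,\mathcal S(u)$, where
$$
\mathcal S(u)=\int\Big(\tfrac12|\nabla u|^2+\frac{|u|^4-2a|u|^2}{4\varepsilon^2}\Big)-\Lambda L(u).
$$
A ground state solves
$$
-\Delta u+2i\Lambda\partial_\theta u=\varepsilon^{-2}(a+\lambda-|u|^2)u, \tag{3.1}
$$
with $\lambda=0$ in (A).

Let $\eta=f_0$ and $U=f_1e^{i\theta}$ be the symmetric states of the unconstrained functional $\mathcal S$. Until Section 3.5 we assume $\Lambda\le3\ell$. Set
$$
\sigma=\ell^{-4},\qquad R=\sqrt{1-\sigma},\qquad\xi_n(r)=\int_r^\infty f_n^2\,t\,dt .
$$

**Lemma 3.2.** *Let $n\in\{0,1\}$ and let $\varepsilon$ be small.*

*(a) $a-C\varepsilon^{1/2}-Cn\varepsilon^2/r^2\le f_n^2\le a_++C\varepsilon^{1/2}$. The upper bound also holds for $|u|^2$ whenever $u$ solves (3.1) with $|\lambda|\le\varepsilon^{1/2}$.*

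*(b) $\xi_n\le C\sigma f_n^2$ for $r\ge R$.*

*(c) $\eta^2\to a$ in $C^3(\overline{B_{3/4}})$, and $U(\varepsilon\,\cdot)\to\Psi$ in $C^1_{\rm loc}$.*

*Proof.* The function $f=f_n$ solves $-\Delta f+n^2f/r^2=\varepsilon^{-2}(\tilde a-f^2)f$, where $\tilde a=a+2n\Lambda\varepsilon^2$.

(a) Take $\delta=\varepsilon^{1/2}$ if $n=0$, and $\delta=\min(\varepsilon^{1/2},|x|/2)$ if $n=1$. Normalize the first Dirichlet eigenfunction of $B(x,\delta)$ so that its squared maximum is $(a(x)-C\delta-C\varepsilon^2/\delta^2)_+$. It is then a subsolution, which gives the lower bound.

For the upper bound, take $\delta=\varepsilon^{1/2}$ and $A=a_+(x)+C\varepsilon^{1/2}$. Kato's inequality for $\nabla-i\Lambda x^\perp$ gives $-\varepsilon^2\Delta|u|\le(A-|u|^2)|u|$ in $B(x,\delta)$. Compare with the supersolution $\sqrt A+C\varepsilon\delta/(\delta^2-|y-x|^2)$.

(b) By (a) and the mean value theorem, there is $r_0\in(\sqrt{1-4\sigma},R)$ at which $rf'+Kf\le0$, where $K=c/\sigma$ and $c$ is a small constant. The operator $\mathcal A=-\Delta+n^2/r^2+\varepsilon^{-2}(3f^2-\tilde a)$ is positive. On $r\ge r_0$ we have $f^2\le5\sigma$, so
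$$
\mathcal A(rf'+Kf)=2\varepsilon^{-2}f\big(\tilde a-r^2+(K-1)f^2\big)\le0 .
$$
By the maximum principle, $r^Kf$ is nonincreasing on $r\ge r_0$. This proves (b) for $r\le2$. For $t\ge r\ge2$, comparison gives $f(t)\le f(r)e^{-(t^2-r^2)/(4\varepsilon)}$, so $\xi_n\le\varepsilon f^2$.

(c) On $B_{7/8}$, the function $\sqrt a+\varepsilon^2\Delta\sqrt a/(2a)$ solves the equation of $\eta$ up to $O(\varepsilon^4)$. Its difference $z$ from $\eta$ satisfies $-\varepsilon^2\Delta z+c(x)z=O(\varepsilon^4)$ with $\inf c>0$. Thus $z=O(\varepsilon^4)$ on a smaller ball, and $\|z\|_{C^3}=O(\varepsilon)$ by interior estimates. The second claim follows from (a), elliptic estimates and (K2). ∎

In particular,
$$
\xi_n=\tfrac14a^2+O(\sigma^2)\ \text{ on }[0,R],\qquad M(f_n)=\tfrac\pi2+O(\sigma^2). \tag{3.2}
$$
Define
$$
e_n(w)=\tfrac12f_n^2|\nabla w|^2+\frac{f_n^4(1-|w|^2)^2}{4\varepsilon^2}.
$$
The splitting of Lassoued and Mironescu [13] (see also [2]) reads
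$$
F(v):=\mathcal S(\eta v)-\mathcal S(\eta)=\int e_0(v)-\Lambda\int\eta^2(iv,\partial_\theta v). \tag{3.3}
$$

### 3.2. The rotation term

For a smooth function $w$, call $r$ *good* if $|w|\ge1/2$ on $\partial B_r$. Let $d(r)$ be the degree of $w$ on $\partial B_r$ for good $r$, and $0$ otherwise. Set
$$
p(r)=\int_0^{2\pi}(iw,\partial_\theta w)\,d\theta,\qquad h(r)=\oint_{\partial B_r}|\nabla w|^2+\varepsilon^{-2}(1-|w|^2)^2 .
$$
Then $d^2\le Cr\oint|\nabla w|^2$, and
$$
|p-2\pi d|\le\varepsilon h\ \ \text{for good }r,\qquad |p-2\pi d|\le C\varepsilon^{1/2}h\ \ \text{for all }r\in[\varepsilon,1]. \tag{3.4}
$$
Indeed, on a good circle $p-2\pi d=\oint(|w|^2-1)\partial_\tau\arg w$. On any other circle with $r\ge\varepsilon$ we have $h\ge c/\varepsilon$ and $|p|\le Ch^{1/2}+\varepsilon h$.

The treatment of the region $r>R$ in the next lemma follows an idea of [2].

**Lemma 3.3.** *Let $f_ne^{in\theta}w\in X$, let $k$ be radial with $|k|\le1$, and put $\mathcal N=\int_{r>1/4}e_n(w)$. Then*
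$$
\int_{r>1/4}kf_n^2(iw,\partial_\theta w)=2\pi\int_{1/4}^Rkf_n^2\,d(r)\,r\,dr+O(\sigma\mathcal N).
$$

*Proof.* On $(1/4,R)$, use (3.4) and $h\le C\sigma^{-2}\oint e_n(w)$. With $\xi(r)=\int_r^\infty kf_n^2t\,dt$, the remaining part equals
$$
\xi(R)p(R)+2\int_{r>R}\xi\det\nabla w .
$$
The integral is $O(\sigma\mathcal N)$ by Lemma 3.2(b). For $r\in(1/4,1/2)$ we have $|p(r)|\le Ch(r)$ and $|p(R)-p(r)|\le\int_{B_R\setminus B_r}|\nabla w|^2$. Averaging in $r$ gives $|p(R)|\le C\mathcal N/\sigma$. Since $|\xi(R)|\le C\sigma^2$, the lemma follows. ∎

The next estimate has no additive error. This is what makes exact conclusions possible.

**Lemma 3.4.** *There are constants $K_0\ge1$ and $R_0\in(1/2,1)$ with the following property for small $\varepsilon$. Let $s=0$ if $n=0$, and $K_0\varepsilon\le s\le1/4$ if $n=1$. If $f_ne^{in\theta}w\in X$ and every $r\in(s,R_0]$ is good with $d(r)=0$, then*
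$$
\Big|\int_{r>s}f_n^2\Big(\frac n{r^2}-\Lambda\Big)(iw,\partial_\theta w)\Big|\le\frac12\int_{r>s}e_n(w).
$$

*Proof.* For large $K_0$ we have $f_n^2\ge1/2$ on $(s,1/2)$. By (3.4), the region $s<r<1/4$ contributes at most $C(K_0^{-1}+\varepsilon\ell)\int_{r>s}e_n(w)$. In view of Lemma 3.3, it suffices to prove
$$
T:=\int_{R_0}^Rf_n^2|d|\,dr\le\big(C(1-R_0)+o(1)\big)\mathcal N/\ell .
$$

If $\mathcal N\ge\ell^3$, this follows from $T\le C\mathcal N^{1/2}$.

Suppose $\mathcal N\le\sigma^3$. Integrating the Jacobian of $w\min(2,|w|^{-1})$ shows that the degrees on two good circles with radii in $(1/4,R)$ differ by at most $C\mathcal N/\sigma<1$. So $T=0$.

In the remaining case, apply (K1) on $\{r>1/4,\ a>\sigma/2\}$. If $\partial B_r$ misses the balls, then $|d(r)|\le C\mathcal N/(\ell a(r))$. These radii contribute at most $C(1-R_0)\mathcal N/\ell$. The others contribute at most $C\ell^{-15}\mathcal N^{1/2}=o(\mathcal N/\ell)$. ∎

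### 3.3. Vortices of ground states

For $n\ge0$ put
$$
W_n=\pi n\big(\ell-\tfrac\Lambda2\big)+\tfrac\pi2n(n-1)\log\ell .
$$

**Lemma 3.5.** *In both problems, $j_1-j_0=\mu(W_1+O(1))$ and $j-j_0\le\mu(W_2+C)$.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$, and let $V_b=(x-b)/\max(|x-b|,\varepsilon)$. Lemma 3.2 and (3.2) give $F(V_0)\le W_1+C$, and $F(V_bV_{-b})\le W_2+C$ for $|b|=\ell^{-1/2}$. In (E), the mass is restored by a factor $1+O(\varepsilon^2)$, which changes $F$ by $o(1)$.

For $v=\rho(r)e^{i\theta}$, minimizing pointwise in $\rho^2$ gives $e_0(v)\ge\eta^2/(2r^2)-\varepsilon^2/(4r^4)$. Integrating over $\varepsilon<r<1/2$ yields $\int e_0(v)\ge\pi\ell-C$. Finally, the rescaled $\phi^{(1)}$ has $L=M=\pi/2+O(\sigma^2)$. ∎

Let $v_1=U/\eta$. The proof shows that $\int e_0(v_1)\le\pi\ell+C$. By Lemma 3.2(a), $\int_{B_\delta}f_1^2/(2r^2)\ge\pi\ell-C_\delta$ for each $\delta>0$. Hence, as measures on $\overline{B_{1/2}}$,
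$$
e_0(v_1)/\ell\rightharpoonup\pi\delta_0,\qquad|\nabla v_1|^2/(2\ell)\rightharpoonup\pi\delta_0. \tag{3.5}
$$

**Proposition 3.6.** *Let $\varepsilon\to0$ along a sequence with $|\Lambda-2\ell|\le4\log\ell$, and let $u=\eta v$ be ground states of (A) or (E). Along a subsequence there are $n\ge0$ and points $x_1,\dots,x_n\to0$ such that:*

*(a) $u(x_j+\varepsilon\,\cdot)\to e^{i\alpha_j}\Psi$ in $C^1_{\rm loc}$;*

*(b) $|v(y_\varepsilon)|\to1$ whenever $y_\varepsilon$ stays in a compact subset of $B_1$ and $|y_\varepsilon-x_j|/\varepsilon\to\infty$ for all $j$;*

*(c) $L(u)\to\pi n/2$ and $F(v)\ge W_n-O(1)$.*

*Proof.* **Step 1: the total degree.** Let $\mathcal N=\int e_0(v)$. By (3.4) and Lemma 3.3,
$$
L(u)=2\pi\int_0^R\eta^2d(r)\,r\,dr+O(\sigma\mathcal N+\varepsilon). \tag{3.6}
$$
The integral is $O(\mathcal N^{1/2})$, and $F(v)\le0$. Hence $\mathcal N\le C\ell^2$.

Testing (3.1) with $u$, and the equation of $\eta$ with $\eta$, gives $2\lambda M(u)=4\varepsilon^2F(v)+\int(|u|^4-\eta^4)$. Thus $|\lambda|\le C\varepsilon\ell$. By Lemma 3.2(a) and elliptic estimates, $|v|+\varepsilon|\nabla v|$ is bounded on compact subsets of $B_1$.

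Apply (K1) on $\{a>\sigma/2\}$, and keep the balls that meet $\overline{B_R}$. Denote their centers by $y_i$ and their degrees by $d_i$. Then $\sum|d_i|\le C\ell/\sigma$, and (3.2) and (3.6) give
$$
L(u)=\tfrac\pi2\sum d_i\,a(y_i)^2+O(\ell^{-2}).
$$
If $\mathcal N_{\rm out}$ denotes the energy outside the balls, then
$$
0\ge F(v)\ge\pi\sum a(y_i)|d_i|\Big[\ell-C\log\ell-\tfrac\Lambda2a(y_i)\operatorname{sgn}d_i\Big]+\mathcal N_{\rm out}-o(1).
$$
Let $I=\{i:d_i>0,\ |y_i|\le\ell^{-1/4}\}$ and $n=\sum_Id_i$. The bracket is at least $-C\log\ell$ on $I$, and at least $\sqrt\ell/2$ off $I$. Therefore
$$
\sqrt\ell\sum_{i\notin I}a(y_i)|d_i|+\mathcal N_{\rm out}\le Cn\log\ell+1 .
$$
If $n\ge1$, it follows that $d(r)\ge n/2$ on the circles with $2\ell^{-1/4}<r<1/2$ that miss the balls. This gives $\mathcal N_{\rm out}\ge cn^2\log\ell$. So $n$ is bounded, and we may take it constant.

Then $\sum_{i\notin I}a(y_i)|d_i|\to0$, $L(u)\to\pi n/2$, and $\mathcal N\le\Lambda L(u)=\pi n\ell+o(\ell)$. The balls in $I$ already carry this much energy, so
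$$
e_0(v)/\ell\rightharpoonup\pi n\delta_0. \tag{3.7}
$$

**Step 2: the cores.** On compact subsets of $B_1$,
$$
\Delta v+\varepsilon^{-2}\big(\eta^2(1-|v|^2)+\lambda\big)v=O(\ell|\nabla v|).
$$
Fix $\alpha>0$ and let $t\le\varepsilon^\alpha$. Multiply by $(y-x)\cdot\nabla v$ and integrate over $B(x,t)$. Since $t\ell\mathcal N\to0$ and $t\lambda/\varepsilon\to0$, we obtain the Pohozaev inequality
$$
\int_{B(x,t)}\frac{\eta^4(1-|v|^2)^2}{2\varepsilon^2}\le(1+o(1))\,t\oint_{\partial B(x,t)}e_0(v)+o(1). \tag{3.8}
$$
The right side is bounded for some $t\in(\varepsilon^{1/2},\varepsilon^{1/4})$. Hence
$$
\int_{B(x,\varepsilon^{1/2})}(1-|v|^2)^2\le C\varepsilon^2. \tag{3.9}
$$

Call a sequence of points $x_j\to x_j^*\in B_1$ a *core* if $|v(x_j)|$ stays away from $1$. By (3.9) and (K2), a subsequence of $v(x_j+\varepsilon a(x_j^*)^{-1/2}\,\cdot)$ converges to a solution of (2.2) of degree $k_j\ne0$. The core contributes at least $\pi a(x_j^*)k_j^2-o(1)$ to the left side of (3.8).

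Take finitely many cores whose mutual distances are much larger than $\varepsilon$. We may assume that the numbers $\log|x_i-x_j|/\log\varepsilon$ converge. For $t=\varepsilon^\beta$, with $\beta\in(0,1)$ away from these finitely many limits, the cores form clusters of diameter $o(t)$ at distances much larger than $t$.

Apply (3.8) around one point of each cluster, and integrate against $dt/t$ over compact intervals of such $\beta$. The annuli used are disjoint. They carry energy at least $\pi\ell\sum a(x_j^*)k_j^2$, up to an arbitrarily small multiple of $\ell$. By (3.7), all $x_j^*=0$ and $\sum k_j^2\le n$.

Consequently, after finitely many extractions no further core can be added, which is (b). Computing the degree on a circle of radius $r_*\in(1/3,1/2)$ that misses the balls gives $\sum k_j=n$. So there are $n$ cores, each of degree one. After recentering them, (K2) gives (a).

**Step 3: the lower bound.** Put $a_j=a(x_j)$. For $r<r_*$, outside a set of measure $O(\varepsilon)$, the degree $d(r)$ is the number of cores in $B_r$. The energy of each ball outside $B_{r_*}$ exceeds its contribution to $\Lambda L(u)$. Thus (3.6) gives
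$$
F(v)\ge\int_{B_{r_*}}e_0(v)-\frac{\pi\Lambda}2\sum a_j^2-o(1).
$$
Fix $K$ such that $|v|\ge1/2$ on $D=B_{r_*}\setminus\bigcup B(x_j,K\varepsilon)$, and set
$$
Y=\sum_ja_j\frac{(x-x_j)^\perp}{|x-x_j|^2}\mathbf 1_{K\varepsilon<|x-x_j|<1/4},\qquad H=\pi\sum_ja_j\Big(\ell+\sum_{i\ne j}\log\frac1{|x_i-x_j|}\Big).
$$
On $D$ we have $e_0(v)\ge Y\cdot\nabla\arg v-|Y|^2/(2\eta^2|v|^2)$.

Integrating over circles around each $x_j$ gives $\int_DY\cdot\nabla\arg v=2H+O(1)$. Here the circles that cross another core contribute $O(1)$, because $|\nabla v|\le C/\varepsilon$.

Expanding the square gives $\int_D|Y|^2/(2\eta^2)\le H+O(1)$. Also $\int_D|Y|^2\,|1-|v|^2|=O(1)$, by the Cauchy–Schwarz inequality, (3.9) and $\mathcal N\le C\ell$. Hence $\int_{B_{r_*}}e_0(v)\ge H-O(1)$.

For $n\ge1$ and $s=\max|x_j|$, we conclude that
$$
F(v)\ge\pi n\big(\ell-\tfrac\Lambda2\big)+\tfrac\pi2\ell s^2+\pi n(n-1)\log\tfrac1s-O(1)\ge W_n-O(1).
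$$
The logarithmic term is absent for $n=1$, and the case $n=0$ is immediate. ∎

### 3.4. Rigidity of the central vortex

The next statement does not require $u$ to solve an equation, so it applies to both problems.

**Proposition 3.7 (Rigidity).** *Let $\varepsilon\to0$ with $\frac32\ell\le\Lambda\le3\ell$. Let $u=\eta v\in X$ be smooth and satisfy (a) and (b) of Proposition 3.6 with $n=1$. If $\mathcal S(u)\le\mathcal S(U)$, then $u=U$ up to a constant phase for all small $\varepsilon$.*

*Proof.* We move the vortex to the origin while keeping the background $\eta$ fixed.

**Step 1: recentering.** Let $\zeta\in C_c^\infty(B_{1/2})$ be radial and equal to $1$ on $B_{1/4}$. Put
$$
\Phi_b(x)=x+\zeta(x)b,\qquad\tilde v=e^{-i\alpha}v\circ\Phi_b,\qquad w=\tilde v/v_1,\qquad\delta(y)=(\eta\tilde v-U)(\varepsilon y).
$$
We can choose $b=x_1+o(\varepsilon)$ and $\alpha=\alpha_1+o(1)$ so that
$$
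\int_{B_1}(\delta,\varphi)\,dy=0\quad\text{for }\varphi\in\{i\Psi,\partial_1\Psi,\partial_2\Psi\}. \tag{3.10}
$$
Indeed, as functions of $\big(\alpha-\alpha_1,(b-x_1)/\varepsilon\big)$, these three integrals converge locally uniformly. The limit map vanishes at $0$, and its differential there is, up to signs, an invertible Gram matrix. A degree argument gives the required zero.

Then $b\to0$ and $\delta\to0$ in $C^1_{\rm loc}$. Moreover $|w|\to1$ uniformly on $\{\varepsilon\le r\le R_0\}$, and $w$ has degree zero there. Define
$$
\mathcal N_K=\int_{r>K\varepsilon}e_1(w),\qquad t^2=\|\delta\|_{H^1(B_{2K_0})}^2+\mathcal N_{K_0},\qquad G=\mathcal S(\eta\tilde v)-\mathcal S(U).
$$

**Step 2: $G\ge ct^2$ for some $c>0$ and all small $\varepsilon$.** Expand $\mathcal S$ around the critical point $U$, and integrate by parts in $\{r>K\varepsilon\}$. This gives the exact identity
$$
G=I_K+\mathcal N_K+\int_{r>K\varepsilon}f_1^2(r^{-2}-\Lambda)(iw,\partial_\theta w),
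$$
where, with coefficients evaluated at $\varepsilon y$,
$$
I_K=\int_{B_K}\Big[\tfrac12|\nabla\delta|^2+\tfrac12(f_1^2-a)|\delta|^2-\varepsilon^2\Lambda(i\delta,\partial_\theta\delta)+\big((U,\delta)+\tfrac12|\delta|^2\big)^2\Big]-\frac{\varepsilon f_1'}{2f_1}\oint_{\partial B_K}|\delta|^2 .
$$
By Lemma 3.4, for each fixed $K\ge K_0$,
$$
G\ge I_K+\tfrac12\mathcal N_K. \tag{3.11}
$$

Suppose that $t>0$ and $\limsup G/t^2\le0$ along a subsequence. By Poincaré's inequality for $w$, the functions $\delta/t$ are bounded in $H^1_{\rm loc}$. Let $\varphi=\Psi\psi$ be a weak limit. Lower semicontinuity gives $\int_{|y|>K_0}|\nabla\psi|^2+(\operatorname{Re}\psi)^2<\infty$.

Let $Q_K(\varphi)$ be the integral in (K3) taken over $B_K$, minus $\frac{|\Psi|'}{2|\Psi|}\oint_{\partial B_K}|\varphi|^2$. By (3.11), $Q_K(\varphi)\le0$ for every $K\ge K_0$.

Write $\varphi=\Psi\psi_0(r)+\varphi_1$, where $\psi_0$ is the angular mean of $\psi$. The form splits:
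$$
Q_K(\varphi)=\int_{B_K}\Big(\tfrac12|\Psi|^2|\psi_0'|^2+|\Psi|^4(\operatorname{Re}\psi_0)^2\Big)+Q_K(\varphi_1).
$$
By Wirtinger's inequality, $\int_{|y|>K_0}|\varphi_1|^2/|y|^2<\infty$. So (K3) applies to $\varphi_1$, and $Q_K(\varphi_1)\to Q(\varphi_1)\ge0$ along a sequence $K\to\infty$. It follows that $\psi_0$ is an imaginary constant and that $\varphi_1\in\operatorname{span}(\partial_1\Psi,\partial_2\Psi)$. By (3.10), $\varphi=0$.

Thus $\delta/t\to0$ in $L^2(B_{2K_0})$ and in $L^2(\partial B_{K_0})$. Now (3.11) gives
$$
G\ge\tfrac12\int_{B_{K_0}}|\nabla\delta|^2+\tfrac12\mathcal N_{K_0}-o(t^2)\ge ct^2,
$$
a contradiction.

**Step 3: the cost of displacing $v_1$.** Integrate the rotation term by parts and change variables. This gives $F(v)-F(\tilde v)=\mathcal R_b(\tilde v)$, where
$$
\mathcal R_b(z)=\int_{B_{1/2}}\Big[\tfrac12\sum_{i,k}A_b^{ik}(\partial_iz,\partial_kz)+P_b\frac{(1-|z|^2)^2}{4\varepsilon^2}-2\Lambda\,\Xi_b\det\nabla z\Big]
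$$
and
$$
A_b=(\eta^2\circ\Phi_b)\det D\Phi_b\,(D\Phi_b^TD\Phi_b)^{-1}-\eta^2\,\mathrm{Id},
$$
$$
P_b=(\eta^4\circ\Phi_b)\det D\Phi_b-\eta^4,\qquad\Xi_b=\xi_0\circ\Phi_b-\xi_0 .
$$
By symmetry, $\mathcal R_b(v_1)=\mathcal R_{-b}(v_1)$. We may therefore replace each coefficient by its even part in $b$. By Lemma 3.2(c), these even parts are $O(|b|^2)$, and for $\Xi_b$ this holds in $C^1$.

The even part of $A_b$ equals $(-1+o(1))|b|^2\,\mathrm{Id}$ on $B_{1/4}$, and $\Xi_b(0)=(-\frac12+o(1))|b|^2$. Moreover $\det\nabla v_1=(|v_1|^2-1)'/(2r)$ tends to $\pi\delta_0$ in the dual of $C_c^1(B_{1/2})$. Using (3.5), we obtain
$$
\mathcal R_b(v_1)=\big(\pi\Lambda-\pi\ell+o(\ell)\big)|b|^2\ge\ell|b|^2. \tag{3.12}
$$

**Step 4: the cross terms.** Since $\nabla\eta(0)=0$, we have
$$
|A_b|+|P_b|\le C|b|(r+|b|),\qquad|\nabla\Xi_b|\le C|b|.
$$
Consider the densities $(\partial_iz,\partial_kz)$ and $\varepsilon^{-2}(1-|z|^2)^2$, and pass from $z=v_1$ to $z=v_1w$. On $B_{K_0\varepsilon}$ they change by $O(t)$ in $L^1$. On the rest of $B_{1/2}$ we have $|w|\le2$ and $|\nabla v_1|\le C/\varepsilon$, so they change pointwise by at most
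$$
C\big(e_0(v_1)^{1/2}e_1(w)^{1/2}+e_1(w)\big).
$$
By (3.5), $\int_{B_{1/2}}(r+|b|)^2e_0(v_1)=o(\ell)$. Hence the first two terms of $\mathcal R_b$ change by at most $o(\sqrt\ell)|b|t+C|b|t^2$.

For the Jacobian term, write $w=|w|e^{i\vartheta}$ on $\{K_0\varepsilon\le r\le1/2\}$, with $\vartheta$ small on the inner circle. Let $\chi$ be a cutoff that vanishes on $B_{K_0\varepsilon}$ and equals $1$ outside $B_{2K_0\varepsilon}$. The field
$$
(i\tilde v,\nabla\tilde v)-(iv_1,\nabla v_1)-\nabla(\chi\vartheta)
$$
has curl $2(\det\nabla\tilde v-\det\nabla v_1)$. Its $L^1$ norm on $B_{2K_0\varepsilon}$ is $O(\varepsilon t)$. Elsewhere it equals
$$
(|\tilde v|^2-1)\nabla\vartheta+(|w|^2-1)(iv_1,\nabla v_1),
$$
whose $L^1$ norm is at most $C\varepsilon(\sqrt\ell\,t+t^2)$. So the third term changes by at most $C\varepsilon\ell|b|(\sqrt\ell\,t+t^2)$.

Altogether $|\mathcal R_b(\tilde v)-\mathcal R_b(v_1)|=o(1)(t^2+\ell|b|^2)$. With Step 2 and (3.12),
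$$
0\ge\mathcal S(u)-\mathcal S(U)=G+\mathcal R_b(\tilde v)\ge(c-o(1))t^2+(1-o(1))\ell|b|^2 .
$$
Hence $b=0$ and $t=0$, that is, $u=e^{i\alpha}U$. ∎

### 3.5. Proof of Theorem 3.1

By Lemma 3.5, $j_1=j_0$ at a speed $\Omega_1$ with $\Lambda=2\ell+O(1)$. Let $\Omega_3$ correspond to $\Lambda=2\ell+4\log\ell$. Take any sequence of ground states with $\varepsilon\to0$ and $\Omega\in[\Omega_1,\Omega_3]$, and apply Proposition 3.6.

- If $n=0$, then (3.3) and Lemma 3.4 give $0\ge F(v)\ge\frac12\int e_0(v)$. So the ground state is $\phi^{(0)}$.
- If $n=1$, then Proposition 3.7 shows that it is $\phi^{(1)}$. In (E), we apply the proposition in the scaling given by the multiplier $\mu'$ of $\phi^{(1)}$. The profile depends only on $\nu=\mu'+\Omega$, so (3.2) with $\Lambda=0$ gives $\mu'/\mu\to1$. Hence (a) and (b) persist in the new scaling. The inequality $\mathcal S(u)\le\mathcal S(U)$ holds because the masses agree.
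- If $n\ge2$, then $L(u)\ge\pi-o(1)$, whereas the central vortex has $L=\pi/2+o(1)$. Also $W_n\le W_1+O(1)$, which forces $\Lambda\ge2\ell+2\log\ell-O(1)$.

The sequence was arbitrary. Thus, for large $\mu$, we obtain (H1), the second half of (H2), and the lower bound on $\Omega_2$.

By Lemma 3.5, $\phi^{(1)}$ is not a ground state when $2\ell+2\log\ell+C\le\Lambda\le3\ell$. This gives the upper bound on $\Omega_2$, and (H2) for (E). In (A) with $\Lambda>3\ell$, the state $\phi^{(1)}$ has mass $\pi\mu^2(1+o(1))$. By (H2) for (E), it is not an energy ground state, and so it is not an action ground state.

It remains to prove (H3). Suppose that $\phi^{(n)}$ with $n\ge2$ is a ground state along a sequence of couplings tending to infinity. By Lemma A.1 we may fix $n$. The multiplier of $\phi^{(n)}$ tends to infinity, and we scale with it.

Since $\Lambda\le1/\varepsilon$, the proof of the lower bound in Lemma 3.2(a) applies, and $f_n^2\le1+2n\varepsilon$. Hence $f_n(\varepsilon r)e^{in\theta}$ subconverges to a degree-$n$ solution $\psi$ of (2.2) with $1-|\psi|^2=O(r^{-2})$.

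A fixed perturbation supported at scale $\varepsilon$ changes $\Lambda L$ by $O(\varepsilon)$ and the mass by $O(\varepsilon^2)$. Restoring the mass by a constant factor changes $\mathcal S$ by $o(1)$. So $\psi$ is minimizing under compactly supported perturbations, which contradicts (K2). Lemma 2.1 completes the proof. ∎

## 4. Weak coupling case

**Theorem 4.1.** *Property (P) holds for (E) when $m$ is small, with $\Omega_1=1-m/(8\pi)+O(m^2)$. It holds for (A) when $\delta=-\omega-1$ is small, with $\Omega_1=1-(1-2^{-1/2})\delta+o(\delta)$.*

The notation of this section is independent of that of Section 3.

### 4.1. The limit problem

Let $z=x_1+ix_2$, $H=-\frac12\Delta+\frac12|z|^2$ and $A=\partial_{\bar z}+z/2$. We use the norm $\|\psi\|_X^2=\langle\psi,H\psi\rangle$. The operators
$$
N=H-L_z-1=2A^*A,\qquad B=L_z+N/2
$$
commute and are nonnegative, and $H=1+N/2+B$.

The lowest Landau level $\mathcal F=\ker N$ has the orthonormal basis $h_k=(\pi k!)^{-1/2}z^ke^{-|z|^2/2}$ and embeds in $L^\infty$. Let $\Pi$ be the projection onto $\mathcal F$, and put
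$$
\Sigma=\{\chi\in\mathcal F\cap X:M(\chi)=1\},\qquad q(\psi)=2\pi\int|\psi|^4 .
$$
For $s\in[0,1]$, with $\alpha=\sqrt{1-s}$ and $\beta=\sqrt s$, define
$$
\chi_s=\pi^{-1/2}\big(\beta z+\alpha(1+s)\big)e^{-\alpha\beta z-\alpha^2\beta^2/2-|z|^2/2}.
$$
This is a magnetic translate of $\alpha h_0+\beta h_1$. It joins $h_0$ to $h_1$, and $L(\chi_s)=s^2$.

**Lemma 4.2.** *On $\Sigma$:*

*(a) $q+L/2\ge1$, with equality exactly at the $\chi_s$, up to phases and rotations;*

*(b) $q+L/5\ge7/10$.*

*Consequently $h_1$ is the only minimizer of $q+\tau L$, up to phase, for $1/5<\tau<1/2$.*

Part (a) is Schwinte's theorem [19]; the inequality also follows from [14]. The last assertion was obtained in [19] for $\tau$ in a non-explicit interval below $1/2$.

*Proof of (b).* Let $bh_k=\sqrt k\,h_{k-1}$. On $\mathcal F\otimes\mathcal F$ put $c=(b\otimes1-1\otimes b)/\sqrt2$. Let $p_k$ be the weight of $\chi\otimes\chi$ in the eigenspace $c^*c=k$.

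By symmetry, $p_k=0$ for odd $k$. In terms of entire functions, the projection onto $\ker c$ sends $f(z_1)f(z_2)$ to $f(\frac{z_1+z_2}2)^2$. So $p_0=q(\chi)$. Also $\sum kp_k=L(\chi)-|\langle\chi,b\chi\rangle|^2\le L(\chi)$.

Let $D(\zeta)=\exp(\zeta b^*-\bar\zeta b)$. The operator $D(\zeta)\otimes D(-\zeta)=\exp\big(\sqrt2(\zeta c^*-\bar\zeta c)\big)$ has expectation $|\langle\chi,D(\zeta)\chi\rangle|^2\ge0$ in $\chi\otimes\chi$. Its average over $|\zeta|=1$ equals $e^{-1}\mathsf L_k(2)$ on $\{c^*c=k\}$, where $\mathsf L_k$ is the Laguerre polynomial. Hence
$$
\sum p_k\mathsf L_k(2)\ge0,\qquad|\mathsf L_k(2)|\le e .
$$
For $k=0,2,4,6$ we have $\mathsf L_k(2)=1,-1,\frac13,\frac{37}{45}$. Therefore, for every even $k$,
$$
\mathbf 1_{k=0}+\tfrac k5-\tfrac7{10}\ge\tfrac3{10}\mathsf L_k(2).
$$
Summing against $p_k$ proves (b). For $1/5<\tau<1/2$, a minimizer must give equality in both (a) and (b), so it is $\chi_1=h_1$. ∎

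Write $\chi=(1-M(\zeta))^{1/2}h_n+\zeta$ with $\zeta=\sum_{k\ne n}\zeta_kh_k$. The quadratic part of $q+\tau L$ at $h_n$ is (compare [7, Section 7])
$$
\sum_k\Big[\frac{4\binom{n+k}n}{2^{n+k}}-2q(h_n)+\tau(k-n)\Big]|\zeta_k|^2+2\sum_{i+k=2n}\frac{(2n)!\operatorname{Re}(\zeta_i\zeta_k)}{4^nn!\sqrt{i!\,k!}}, \tag{4.1}
$$
where $q(h_n)=4^{-n}\binom{2n}n$. We read off three facts.

- At $h_0$, the form is coercive in $X$ for $\tau>1/2$. For $\tau=1/2$ it is coercive modulo the complex span of $h_2$ and $h_3$.
- At $h_1$, it is coercive for $5/32<\tau<1/2$. For $\tau=1/2$ it is coercive modulo $\{\zeta_0h_0+\zeta_2h_2:\zeta_0=-\sqrt2\,\bar\zeta_2\}$.
- For $n\ge2$ there is $\chi\in\Sigma$ with $L(\chi)\le n$ and $q(\chi)<q(h_n)$. For $n\ge3$, perturb in the direction $h_0$. For $n=2$, use $h_0-h_4$, on which (4.1) equals $\frac7{16}-\frac{\sqrt6}4<0$.

We also use the trial state $\chi_*=\sqrt{1/5}\,h_0+\sqrt{7/10}\,h_2-\sqrt{1/10}\,h_4$, for which
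$$
L(\chi_*)=\frac95,\qquad q(\chi_*)=\frac{1119}{2560}-\frac{7\sqrt3}{200}<\frac{49}{128}. \tag{4.2}
$$

### 4.2. The second-order term

Let $N^{-1}$ vanish on $\mathcal F$, and define on $\Sigma$
$$
G=q+\tfrac12L-1,\qquad Y(\chi)=16\pi^2\big\langle|\chi|^2\chi,N^{-1}|\chi|^2\chi\big\rangle,\qquad Z=(1-L)Y(h_0)+L\,Y(h_1)-Y .
$$
A smooth functional on $\Sigma$ that is invariant under phases and rotations is critical at each $h_n$.

**Lemma 4.3.** *We have $Z(\chi_s)=c_*s^2(1-s)$, where $c_*=\frac{65}{216}+\frac14\log\frac43$. For large $K$, the quadratic part of $KG+Z$ is coercive at both $h_0$ and $h_1$.*

*Proof.* Let $\chi=\pi^{-1/2}f(z)e^{-|z|^2/2}$, where $f$ is a polynomial with real coefficients. The component of $|\chi|^2\chi$ in $\{N=2k\}$ has squared norm $r_k=\|\Pi A^k(|\chi|^2\chi)\|_2^2/k!$. The identity $\frac1\pi\int P(w)e^{z\bar w-2|w|^2}dw=\frac12P(z/2)$, for polynomials $P$, gives
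$$
\Pi A^k(|\chi|^2\chi)=\frac{(-1)^k}{2\pi^{3/2}}T_k(z/2)e^{-|z|^2/2},\qquad T_k(y)=f(\partial_t)\Big[\big(y-\tfrac t2\big)^kf\big(y+\tfrac t2\big)^2\Big]_{t=0}.
$$
If $T_k=\sum_it_{ki}y^i$, then $Y=16\pi^2\sum_{k\ge1}r_k/(2k)$ becomes
$$
Y(\chi)=2\sum_{k\ge1}\frac{4^{-k}}k\rho_k,\qquad\rho_k=\frac{4^k}{k!}\sum_i\frac{i!}{4^i}t_{ki}^2 .
$$

For $f=\alpha+\beta z$, the coefficients of $y^{k-1},\dots,y^{k+2}$ in $T_k$ are
$$
-\tfrac k2\alpha^2\beta,\qquad\alpha(1-ks),\qquad\beta\big(2-s-\tfrac{ks}2\big),\qquad\alpha\beta^2 .
$$
Hence $\rho_k=1+a_ks^2+b_ks^3$, where
$$
a_k=\frac{9k^2-21k-14}{16},\qquad b_k=\frac{k^3-12k^2+21k+2}{16}.
$$
Magnetic translations commute with $A$ and with the nonlinearity, so they preserve $Y$. Thus $Z(\chi_s)=c_*(s^2-s^3)$ with $c_*=2\sum4^{-k}b_k/k$, and this sum has the stated value.

For $\chi=\sqrt{1-p}\,h_0+\sqrt p\,h_3$, the same formula gives
$$
\partial_p\rho_k\big|_{p=0}=\tfrac1{16}\tbinom{k+3}3+\tbinom k3+\tfrac12\Big(1-3k+3\tbinom k2-\tbinom k3\Big)-3=3\big(a_k+\tfrac12b_k\big).
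$$
Since $L(\chi)=3p$, we get $Z(\chi)=\frac32c_*p+o(p)$.

Near the two ends of the family,
$$
\chi_s=h_0-\tfrac s{\sqrt2}h_2+O(s^{3/2}),\qquad\chi_s=h_1+\alpha(2h_0-\sqrt2h_2)+O(\alpha^2).
$$
By rotation invariance, the quadratic part of $Z$ at $h_0$ is diagonal in the $\zeta_k$. The computations above show that it is positive on $h_2$ and on $h_3$. At $h_1$ it is positive on $2h_0-\sqrt2h_2$, hence by symmetry on the whole kernel of (4.1).

At both points, then, the quadratic part of $Z$ is bounded on $X$ and positive definite on the finite-dimensional kernel of the quadratic part of $G$. The last assertion follows. ∎

### 4.3. Reduction to the lowest Landau level

In (E), put $\phi=\sqrt m\,\psi$, $g=m/(4\pi)$ and $\tau=(1-\Omega)/g$. Then
$$
\frac{E_\Omega(\phi)-m}{gm}=\langle\psi,\mathcal K\psi\rangle+q(\psi),\qquad\mathcal K=\frac Ng+\tau L_z=\Big(\frac1g-\frac\tau2\Big)N+\tau B. \tag{4.3}
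$$
Let $g\to0$ and $\tau\to\tau_0\in(0,\infty)$. The minimizers are bounded in $X$ and satisfy $\langle\psi,N\psi\rangle=O(g)$. By compactness of $X\subset L^2\cap L^4$ and comparison with trial states in $\Sigma$, they subconverge to a minimizer of $q+\tau_0L$ on $\Sigma$. The convergence is strong in $X$, because $\langle\psi,B\psi\rangle$ converges as well. In the same way, $\phi^{(n)}/\sqrt m\to h_n$.

**Lemma 4.4.** *Let $\tau$ range over a compact subset of $(0,\infty)$ and $\chi$ over a bounded subset of $\Sigma$. Write $\psi=(1-M(w))^{1/2}\chi+w$ with $w\perp\mathcal F$. For small $g$, the functional (4.3) has a unique critical point $w(\chi)$ in the ball $\|w\|_X\le1/2$. Its critical value $\Gamma$ is invariant under phases and rotations, and*
$$
\Gamma=q+\tau L-gY+O(g^2)\quad\text{in }C^2 .
$$

*Proof.* The functional equals $\langle w,\mathcal Kw\rangle+\mathcal P(\chi,w)$, where $\mathcal P=\tau(1-M(w))L(\chi)+q(\psi)$. Its gradient $\mathcal P_w$ is smooth with values in $L^2$, with bounded derivatives. Moreover $\mathcal P_w(\chi,0)=8\pi(1-\Pi)|\chi|^2\chi$ is smooth with values in $X$.

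On $\mathcal F^\perp$ we have $\mathcal K\ge1/g$ and $\mathcal K\ge cH$. Hence $\mathcal K^{-1}$ has norm $O(\sqrt g)$ from $L^2$ to $X$, and norm $O(g)$ on $L^2$ and on $X$.

The equation $w=-\frac12\mathcal K^{-1}\mathcal P_w(\chi,w)$ is therefore solved by contraction, and $w(\chi)=O(g)$ in $X$ together with its derivatives in $\chi$. Substituting gives
$$
\Gamma=\mathcal P(\chi,0)-\tfrac14\big\langle\mathcal P_w(\chi,0),\mathcal K^{-1}\mathcal P_w(\chi,0)\big\rangle+O(g^2).
$$
Finally, $|\mathcal K^{-1}-gN^{-1}|\le Cg^2H$ on $\mathcal F^\perp$. ∎

For small $g$, ground states thus correspond to minimizers of $\Gamma$, and $\phi^{(n)}$ corresponds to $h_n$. Since $\Gamma$ is critical at $h_n$, we obtain:

**(U)** *If normalized ground states converge to $h_n$ and (4.1) is coercive for $\tau=\tau_0$, then they equal $\phi^{(n)}$ up to phase for small $g$.*

### 4.4. Proof of Theorem 4.1

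**Problem (E).** By Lemma 4.4, $j_1=j_0$ at a value
$$
\tau=\tfrac12+g\big(Y(h_1)-Y(h_0)\big)+O(g^2).
$$
For this $\tau$,
$$
\Gamma-\Gamma(h_0)=G+gZ+\mathcal E,
$$
where $\mathcal E=O(g^2)$ in $C^2$, and $\mathcal E$ vanishes with its gradient at $h_0$ and $h_1$.

Ground states subconverge, up to symmetry, to some $\chi_s$. Since $G\ge0$, minimality gives $Z(\chi_s)\le0$. By Lemma 4.3, $s\in\{0,1\}$. In a fixed neighbourhood of $h_0$ or $h_1$, and for $gK\le1$,
$$
\Gamma-\Gamma(h_0)\ge g(KG+Z)-Cg^2\|\zeta\|_X^2\ge(cg-Cg^2)\|\zeta\|_X^2 .
$$
So $\zeta=0$ for small $g$, and the only ground states are $\phi^{(0)}$ and $\phi^{(1)}$.

At $\tau=1/3$, Lemma 4.2 and (U) show that $\phi^{(1)}$ is the ground state. At $\tau=1/8$ it is not, by (4.2). This gives (H1) and (H2).

**Problem (A).** Put $\phi=\sqrt{2\pi\delta}\,\psi$ and $\kappa=(1-\Omega)/\delta$. Then
$$
\frac{S_{\Omega,\omega}(\phi)}{2\pi\delta^2}=\frac{\langle\psi,N\psi\rangle}\delta+\kappa L(\psi)-M(\psi)+\tfrac12q(\psi).
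$$
Let $\delta\to0$, and let $\kappa$ tend to a positive limit, again denoted by $\kappa$. As before, ground states subconverge in $X$ to $t\chi$, where
$$
\chi\in\Sigma\ \text{ maximizes }\ \Theta=\frac{(1-\kappa L)_+^2}q,\qquad t^2=\frac{1-\kappa L(\chi)}{q(\chi)}.
$$
They are energy ground states with $g\to0$ and $\tau\to2\kappa/t^2$.

We have $\Theta(h_0)=1$ and $\Theta(h_1)=2(1-\kappa)_+^2$. So $j_1=j_0$ at $\kappa=\kappa_*+o(1)$, where $\kappa_*=1-2^{-1/2}$. Let $\Omega_3$ correspond to $\kappa=1/9$. By (4.2), $\Theta(\chi_*)>\Theta(h_1)$ uniformly on $[0,1/9]$. Hence $\phi^{(1)}$ is not a ground state for $\Omega\ge\Omega_3$.

Now let $1/9\le\kappa\le\kappa_*$. The function $(1-\kappa L)^2/(1-L/2)$ is strictly convex for $L\in[0,1]$. By Lemma 4.2(a), a maximizer with $L\le1$ is therefore $h_0$ or $h_1$. There are three cases.

- If $\chi=h_0$, then $\kappa=\kappa_*$ and $\tau_0=2\kappa_*>1/2$. So (U) applies.
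- If $\chi=h_1$, then $\tau_0=\kappa/(1-\kappa)<1/2$. The inequality $\Theta(h_1)\ge\Theta(\chi_*)$ gives $(1-\frac45\tau_0)^2<\frac{49}{64}$. Thus $\tau_0>5/32$, and (U) applies.
- If $L(\chi)>1$, the limiting angular momentum is $t^2L=\Theta L/(1-\kappa L)$. This exceeds the value $2(1-\kappa)$ of the central vortex.

This proves (H2).

For $\kappa=\kappa_*$ the third case cannot occur. Indeed, convexity and $1/\kappa_*=2+\sqrt2<7/2$ give
$$
(1-\kappa_*L)^2<\tfrac7{10}-\tfrac L5\qquad\text{for }1<L\le1/\kappa_* ,
$$
so $\Theta<1$ for $L>1$ by Lemma 4.2(b). Hence, whenever $\kappa\to\kappa_*$, every ground state is eventually $\phi^{(0)}$ or $\phi^{(1)}$. This proves (H1).

**Condition (H3).** Suppose that $\phi^{(n)}$ with $n\ge2$ is a ground state along a sequence of couplings tending to zero. By Lemma A.1 we may fix $n$. The mass tends to zero; in (A) this follows from (A.1). The normalized profile depends only on the mass and tends to $h_n$. By (4.3), minimality then gives $q(h_n)\le q(\chi)$ for every $\chi\in\Sigma$ with $L(\chi)\le n$. This contradicts the third fact after (4.1). Lemma 2.1 completes the proof. ∎

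## 5. Relation between action and energy ground states

**Corollary 5.1.** *Consider (A), with $-\omega$ sufficiently large or sufficiently close to $1$. Let $\Omega=\Omega_1(\omega)$ and $m_n=M(\phi^{(n)})$. Then $m_0<m_1$ and*
$$
\frac{d\Omega_1}{d\omega}=1-\frac{m_0}{m_1}>0 .
$$
*At this rotation speed, no energy ground state with mass in $(m_0,m_1)$ is an action ground state for any frequency.*

*Proof.* At weak coupling, Section 4.4 gives $m_1/m_0\to\sqrt2$.

At strong coupling, put $T_n=\frac12\int|\nabla\phi^{(n)}|^2$. The two states have the same action, which equals $-\frac12\int|\phi^{(n)}|^4$. Each satisfies the virial identity $\int|x|^2|\phi|^2=\int|\nabla\phi|^2+\int|\phi|^4$. Subtracting their actions gives
$$
\mu(m_1-m_0)=2(T_1-T_0)-\Omega m_1 .
$$
By Lemma 3.2(a), $T_1\ge\mu(\pi\ell-C)$. By (3.2), $\Omega m_1=\mu(\pi\ell+O(1))$. The profile $\eta$ minimizes
$$
\int\tfrac12|\nabla u|^2+\frac{(|u|^2-a_+)^2+2a_-|u|^2}{4\varepsilon^2}.
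$$
Testing with $\min(\sqrt{a_+},\varepsilon^{-1/3}a_+)$ gives $T_0\le\mu(\pi\ell/3+C)$. Hence $m_1-m_0\ge\pi\ell/3-C>0$.

The formula for $d\Omega_1/d\omega$ follows by differentiating $j_1=j_0$. By (P)(ii), the masses of the action ground states at $(\Omega,\omega)$ are exactly $m_0$ and $m_1$. The non-equivalence theorem of [15, Section 4.1] states that a mass lying between the extreme ground state masses at one frequency, and not attained there, is attained at no frequency. This proves the last claim. ∎

## 6. Conclusion

Outside a compact range of couplings, the action and energy ground states pass through exactly two symmetric phases. The first vortex is the radial one, and it appears at the speed where the values of the two symmetric states cross. In these regimes, this confirms the first transition computed in [15] and the formula for the critical speed used in [3].

We have not proved (P) at intermediate coupling. The thresholds in Theorems 3.1 and 4.1 come from compactness arguments and are not explicit.

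## Appendix A. A uniform bound on the index

The following bound is in the spirit of Seiringer's instability theorem for large vortices [20]. We include a proof because we need uniformity as $\Omega\to1$.

**Lemma A.1.** *There is an absolute constant $n_0$ such that $\phi^{(n)}$ is not a ground state of (A) or (E) for any $n>n_0$.*

*Proof.* Let $\phi^{(n)}$ be a ground state with $n\ge2$, profile $f$ and mass $M$. Put $\gamma=\nu-n-1>0$, so that $\mu\ge1+\gamma$. Equation (2.1) reads
$$
-\tfrac12\Delta f+\tfrac12(n/r-r)^2f+f^3=(1+\gamma)f .
$$
It gives $f^2\le1+\gamma$, $\int f^4\le\gamma M$ and $\int(n/r-r)^2f^2\le2(1+\gamma)M$.

Suppose $\gamma\le1$. Then at least half of the mass lies in $\{|n/r-r|\le3\}$, a set of area $O(\sqrt n)$. The Cauchy–Schwarz inequality gives
$$
M\le C\gamma\sqrt n. \tag{A.1}
$$
Moreover $f^2\le\frac1{2\pi n}\int(f'^2+n^2f^2/r^2)\,dx\le CM$. Together with $f^2\le2\gamma$ for $\gamma\ge1$, this shows that $\|f\|_\infty^2\le C\gamma\sqrt n$ in all cases.

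For $r\le r_n:=n/(2\sqrt\nu)$ we have $\Delta f\ge f/r^2$. Hence $f\le\|f\|_\infty\,r/r_n$ everywhere.

The second variation in radial directions gives $-\frac12\Delta+\frac12r^2+2f^2\ge\mu$ on radial functions. Comparing with a harmonic oscillator, we obtain
$$
(1+\gamma)^2\le\mu^2\le1+\frac{16\nu\|f\|_\infty^2}{n^2}.
$$
Thus $2+\gamma\le Cn^{-3/2}(n+1+\gamma)$, which bounds $n$. ∎
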